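\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\renewcommand{\labelenumi}{\upshape(\alph{enumi})}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defs}[theo]{Definitions}
\newtheorem{nota}[theo]{Notation}
\newtheorem{exam}[theo]{Example}
\newtheorem{prob}[theo]{Problem}
\newtheorem{rema}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}
\newtheorem{summ}[theo]{Summary of results}
\newcommand{\comments}{\par\smallskip\noindent\emph{Comments.} }
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cont}{\mathrm C}

\title{Compactly Generated Pro-Lie Groups\\
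and a Non-Abelian N\"obeling Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We show that a pro-Lie group is compactly generated precisely if it has an
almost connected locally compact normal subgroup with finitely generated
quotient. Such a group is locally compact if it is abelian, nilpotent or
metabelian, or if its discrete quotients are finitely presented or linear. In
particular, every compactly generated abelian pro-Lie group has the form
$\RR^m\times C\times\ZZ^n$ with $C$ compact. This answers two questions of
Hofmann and Morris. If a compact set generates only a dense subgroup, the same
decomposition holds with arbitrary cardinals as exponents. A
center-by-metabelian example shows that local compactness fails in general.
The main tool is a version of N\"obeling's theorem for functions with values
in an arbitrary group.
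\end{abstract}

\section{The problem, and what we prove about it}

All topological groups in this paper are Hausdorff. Lie groups have finite
dimension, and every discrete group counts as a Lie group. A \emph{pro-Lie
group} is a projective limit of Lie groups. A topological group is
\emph{compactly generated} if some compact subset generates it as an abstract
group.

By a classical theorem, a compactly generated locally compact abelian group is
isomorphic to $\RR^m\times C\times\ZZ^n$ with a compact group~$C$. Hofmann and
Morris extended part of this to pro-Lie groups, see~\cite{HMab}
and~\cite[5.32]{HM}. They proved that a compactly generated abelian pro-Lie
group has a characteristic subgroup $\RR^m\times C$ whose quotient is
prodiscrete and has no non-trivial compact subgroups. The structure of that
quotient remained unknown. In their list of open problems they ask whether a
compactly generated abelian prodiscrete group without non-trivial compact
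subgroups is discrete, and whether it is free abelian of finite
rank~\cite[Questions~7 and~8]{HMsurvey}. They also ask whether there is a
satisfactory theory of compactly generated pro-Lie groups in
general~\cite[Question~12]{HMsurvey}.

We answer the first two questions in the affirmative. Both answers follow from
a structure theorem that holds for all compactly generated pro-Lie groups,
abelian or not. The results are listed in~\ref{summary}.

\begin{nota}
The identity component of $G$ is denoted by~$G_0$, and $G$ is \emph{almost
connected} if $G/G_0$ is compact. We write $\Hom(G,H)$ for the set of
continuous homomorphisms, $\TT$ for $\RR/\ZZ$, and $\cN(G)$ for the set of
closed normal subgroups $N$ such that $G/N$ is a Lie group.

We call $G$ \emph{prodiscrete} if the natural map $G\to\varprojlim G/U$ is an
isomorphism of topological groups, where $U$ runs over the open normal
subgroups. Equivalently, $G$ is complete and these subgroups form a
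neighborhood basis at~$1$. A \emph{Stone space} is a totally disconnected
compact Hausdorff space. Every compact subset of a prodiscrete group is a
Stone space.
\end{nota}

\begin{rems}
A $\sigma$-compact group that is a Baire space is locally compact. Therefore
the problem concerns only groups that are not metrizable. For these,
$\sigma$-compactness does not suffice: there are countable abelian prodiscrete
groups that are not discrete, see~\ref{ultra}.

The compact generating set is hard to use directly, because it need not contain
any non-trivial convergent sequence. We replace it by a family that converges
to~$1$. Baire's theorem can then be applied to a product of discrete spaces
that maps to the group.

For abelian groups the replacement comes from N\"obeling's theorem~\cite{Noe}:
the group of continuous integer-valued functions on a Stone space is free
abelian. Clausen and Scholze use this theorem to show that
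$\varprojlim\ZZ[X_i]$ is a power of~$\ZZ$, where $X_i$ runs over the finite
quotients of a Stone space, see~\cite[Lecture~V]{Sch}, cf.~\cite{Asg}. Our
proof of the non-abelian version follows the induction in Bergman's
proof~\cite{Ber} of N\"obeling's theorem, as it is presented in~\cite{Sch}. We
use coset transversals in place of direct complements.
\end{rems}

\begin{summ}\label{summary}
We prove the following.
\begin{itemize}
\item The locally constant maps from a Stone space to an arbitrary group have
  a normal form that does not depend on the group, see~\ref{noebeling}. Hence
  the free prodiscrete group on a Stone space is an unrestricted free product
  of infinite cyclic groups, see~\ref{free}.
\item Each compact subset of a $\sigma$-compact pro-Lie group is finite modulo
  some almost connected locally compact normal subgroup, see~\ref{sigma}.
\item A pro-Lie group is compactly generated if, and only if, it is finitely
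  generated modulo such a subgroup. That subgroup is unique up to finite
  index, see~\ref{main}.
\item A compactly generated pro-Lie group is locally compact if each of its
  discrete quotients is finitely presented, linear, or virtually
  abelian-by-nilpotent, see~\ref{classes}. The answers to Questions~7 and~8
  are given in~\ref{answer}.
\item An abelian pro-Lie group has a dense compactly generated subgroup if,
  and only if, it is isomorphic to $\RR^I\times C\times\ZZ^J$ with $C$
  compact, see~\ref{dense}.
\item There is a prodiscrete center-by-metabelian group with three generators
  that is not locally compact, see~\ref{hall}.
\end{itemize}
Section~\ref{sec:open} contains two open problems. The known results that we
use are stated in Section~\ref{sec:app}.
\end{summ}

\section{Basic results on locally constant maps}

\begin{defs}
Let $X$ be a Stone space and let $H$ be a group. The locally constant maps
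$X\to H$ form a group $\Cont(X,H)$ under pointwise multiplication. For
$h\in H$ and a clopen set $V\subseteq X$ let $h^V\in\Cont(X,H)$ be the map with
value $h$ on~$V$ and value $1$ elsewhere. For a set $J$ let $H^{(J)}$ be the
set of families $(h_j)_{j\in J}$ in~$H$ with $h_j=1$ for all but finitely
many~$j$.

Let $J$ be linearly ordered. We call a family $(V_j)_{j\in J}$ of clopen
subsets of~$X$ a \emph{coordinate family} if the map
\[
  H^{(J)}\to\Cont(X,H)\colon (h_j)_{j\in J}\mapsto\prod_{j\in J}h_j^{V_j}
  \tag{$*$}
\]
is bijective for \emph{every} group~$H$. All products are taken in increasing
order of the indices. The map~$(*)$ need not be a homomorphism, but it is
natural with respect to homomorphisms $H\to H'$.
\end{defs}

\begin{theo}\label{noebeling}
Every Stone space has a coordinate family.
\end{theo}

\begin{proof}
Every Stone space is homeomorphic to a closed subset $X$ of $\{0,1\}^\lambda$
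for some ordinal~$\lambda$. We use induction on~$\lambda$. For $X=\emptyset$
the empty family will do, so assume $X\ne\emptyset$.

For $\alpha\le\lambda$ let $X_\alpha\subseteq\{0,1\}^\alpha$ be the image of
$X$ under restriction. For $\alpha<\lambda$ put
\[
  Y_\alpha:=\{y\in X_\alpha \mid (y,0)\in X_{\alpha+1}
  \text{ and }(y,1)\in X_{\alpha+1}\}.
\]
This is a closed subset of $\{0,1\}^\alpha$. By the induction hypothesis it has
a coordinate family, indexed by some set~$J_\alpha$. Every clopen subset of
$Y_\alpha$ is the trace of a clopen subset of~$X_\alpha$. So we may write that
family as $(W_j\cap Y_\alpha)_{j\in J_\alpha}$ with $W_j$ clopen
in~$X_\alpha$. Define
\[
  V_j:=\{x\in X\mid x|_\alpha\in W_j\text{ and }x(\alpha)=1\}
  \qquad\text{for }j\in J_\alpha .
\]
Let $J$ be the ordered sum of the sets $J_\alpha$ for $\alpha<\lambda$,
preceded by one further element~$o$, and put $V_o:=X$. These choices do not
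refer to any group.

Now fix a group~$H$. Let $C_\alpha$ be the subgroup of $\Cont(X,H)$ consisting
of the maps that factor through~$X_\alpha$. Since $X\to X_\alpha$ is a quotient
map, we may identify $C_\alpha$ with $\Cont(X_\alpha,H)$. Then $C_0$ consists
of the constant maps, and $C_\lambda=\Cont(X,H)$. By compactness, a locally
constant map on $X_\beta$ depends on finitely many coordinates only. Thus
$C_\beta=\bigcup_{\alpha<\beta}C_\alpha$ for each limit
ordinal~$\beta\le\lambda$.

For $\alpha<\lambda$ consider the map
\[
  \delta\colon C_{\alpha+1}\to\Cont(Y_\alpha,H),\qquad
  (\delta f)(y):=f(y,0)^{-1}f(y,1).
\]
We have $\delta f=\delta g$ exactly if
$g(y,0)f(y,0)^{-1}=g(y,1)f(y,1)^{-1}$ holds for all $y\in Y_\alpha$. This says
that $gf^{-1}\in C_\alpha$. So the non-empty fibers of $\delta$ are the cosets
$C_\alpha f$. For $h\in H^{(J_\alpha)}$ the map
$t_h:=\prod_{j\in J_\alpha}h_j^{V_j}$ belongs to $C_{\alpha+1}$ and satisfies
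\[
  \delta t_h=\prod_{j\in J_\alpha}h_j^{W_j\cap Y_\alpha}.
\]
By the choice of the sets $W_j$, the map $h\mapsto\delta t_h$ is a bijection
from $H^{(J_\alpha)}$ onto $\Cont(Y_\alpha,H)$. Therefore
\[
  C_\alpha\times H^{(J_\alpha)}\to C_{\alpha+1}\colon (c,h)\mapsto c\,t_h
  \tag{$**$}
\]
is a bijection.

Put $J(\beta):=\{o\}\cup\bigcup_{\alpha<\beta}J_\alpha$. We claim that $(*)$
restricts to a bijection $H^{(J(\beta))}\to C_\beta$ for each
$\beta\le\lambda$. This is clear for $\beta=0$. The step from $\alpha$ to
$\alpha+1$ is~$(**)$. At a limit ordinal both sides are the increasing unions
of the earlier ones. The case $\beta=\lambda$ is the assertion.
\end{proof}

\begin{rema}\label{classical}
For $H=\ZZ$ the map $(*)$ is additive, and we recover the freeness of
$\Cont(X,\ZZ)$. The group $\Cont(K,\ZZ)$ is then free for every compact
Hausdorff space~$K$, because the components of $K$ form a Stone space with the
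same integer-valued functions.
\end{rema}

\section{Prodiscrete groups}

\begin{defs}
A family $(g_j)_{j\in J}$ in a prodiscrete group~$G$ is a \emph{null family} if
each open normal subgroup contains $g_j$ for all but finitely many~$j$. If $J$
is linearly ordered then the ordered products of the cosets $g_jU$ in the
discrete quotients $G/U$ are finite products, and they are compatible. They
define an element of $G=\varprojlim G/U$, which we denote by
$\prod_{j\in J}g_j$.
\end{defs}

\begin{prop}\label{null}
Let $K$ be a compact subset of a prodiscrete group~$G$. Then there are a
linearly ordered set $J$ and a null family $(b_j)_{j\in J}$ in~$G$ such that
each $x\in K$ has the form $x=\prod_{j\in S}b_j$ for some $S\subseteq J$.
\end{prop}

\begin{proof}
Choose a coordinate family $(V_j)_{j\in J}$ for~$K$, see~\ref{noebeling}. For
each open normal subgroup $U$ the map $K\to G/U\colon x\mapsto xU$ is locally
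constant. So it equals $\prod_j b_{j,U}^{V_j}$ for a unique family
$(b_{j,U})_{j}\in(G/U)^{(J)}$. For $U'\le U$, uniqueness shows that
$G/U'\to G/U$ maps $b_{j,U'}$ to $b_{j,U}$. Hence there is $b_j\in G$ with
$b_jU=b_{j,U}$ for all~$U$. These elements form a null family.

For $x\in K$ put $S:=\{j\mid x\in V_j\}$. Then $x$ and $\prod_{j\in S}b_j$ have
the same image in every $G/U$, so they are equal.
\end{proof}

The universal case of this argument deserves a statement of its own, although
we do not need it later. Let $F(E)$ denote the discrete free group on a finite
set~$E$. The \emph{free prodiscrete group} on a Stone space~$X$ is
$\widehat F(X):=\varprojlim F(P)$, where $P$ runs over the partitions of $X$
into finitely many non-empty clopen sets. For a set $J$, Higman's
\emph{unrestricted free product}~\cite{Hig} of copies of~$\ZZ$ is
$\widehat F_J:=\varprojlim F(E)$. Here $E$ runs over the finite subsets of~$J$,
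and the bonding maps send the omitted generators to~$1$.

\begin{theo}\label{free}
Let $X$ be an infinite Stone space, and let $J$ be a set whose cardinality is
the weight of~$X$. Then $\widehat F(X)$ and $\widehat F_J$ are isomorphic
topological groups.
\end{theo}

\begin{proof}
Take a coordinate family for~$X$. Applying $(*)$ to $H=\ZZ/2\ZZ$ we see that
its cardinality is the number of clopen subsets of~$X$, which is the weight. So
we may assume that it is indexed by~$J$.

Both groups are prodiscrete, and in both limits the projections are surjective.
A continuous homomorphism to a discrete group $H$ factors through one of the
projections. Thus $\Hom(\widehat F(X),H)=\Cont(X,H)$ and
$\Hom(\widehat F_J,H)=H^{(J)}$. The map $(*)$ is a natural bijection between
these sets. Since $\Hom(-,H)=\varprojlim\Hom(-,H/U)$ for prodiscrete~$H$, it
extends to a natural bijection on the category of prodiscrete groups. Yoneda's
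Lemma gives the isomorphism.
\end{proof}

The corresponding statement for free \emph{profinite} groups is known,
see~\cite[\S\,3.5]{RZ}.

\section{\texorpdfstring{$\sigma$}{Sigma}-compact pro-Lie groups}

\begin{lemm}\label{baire}
Let $(b_j)_{j\in J}$ be a null family in a $\sigma$-compact prodiscrete
group~$G$. Then some compact normal subgroup of\/~$G$ contains $b_j$ for all
but finitely many~$j$.
\end{lemm}

\begin{proof}
Order $J$ linearly. Let $B_j$ be the normal closure of $b_j$ in the abstract
group~$G$. We give each $B_j$ the \emph{discrete} topology, and form the
cartesian product $P$ of these spaces. This is a Baire space,
see~\ref{general}(e).

For an open normal subgroup $U$ the set $J_U:=\{j\mid b_j\notin U\}$ is finite,
and $B_j\le U$ holds for $j\notin J_U$. So every element of $P$ is a null
family, and we obtain a map
\[
  \pi\colon P\to G\colon (g_j)_{j\in J}\mapsto\prod_{j\in J}g_j .
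\]
Its composite with $G\to G/U$ depends only on the coordinates in~$J_U$. Hence
$\pi$ is continuous.

Countably many compact sets cover~$G$, and their preimages are closed sets that
cover~$P$. One of these preimages has interior points. Thus there are a compact
set $L\subseteq G$, a finite set $E\subseteq J$ and elements $x_j\in B_j$ for
$j\in E$ such that $\pi(Z)\subseteq L$, where
\[
  Z:=\{(g_j)_{j\in J}\in P\mid g_j=x_j\text{ for all }j\in E\}.
\]
Put $x:=\prod_{j\in E}x_j$, and let $B$ be the normal subgroup generated by all
$B_j$ with $j\notin E$.

The image of $\pi(Z)$ in $G/U$ is a finite ordered product of subsets. Its
factors are the singletons $\{x_jU\}$ for $j\in E$ and the normal subgroups
$B_jU/U$ for $j\in J_U\setminus E$. A normal subgroup commutes with every
subset, so this product equals $xBU/U$. It follows that $xB\subseteq LU$ for
every~$U$. Since $L$ is closed, we get $xB\subseteq L$. So the closure of $B$
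is a compact normal subgroup. It contains $b_j$ for each $j\notin E$.
\end{proof}

\begin{lemm}\label{component}
If\/ $G$ is a $\sigma$-compact pro-Lie group then $G_0$ is locally compact, and
$G/G_0$ is prodiscrete.
\end{lemm}

\begin{proof}
By \ref{prolie}(b) and~(e), the $\sigma$-compact group $G_0$ is homeomorphic to
the product of some $\RR^I$ with a compact space. Since $\RR^\NN$ is not
$\sigma$-compact, the set $I$ is finite, and $G_0$ is locally compact. Now
$G/G_0$ is complete by \ref{prolie}(d), and then prodiscrete by
\ref{prolie}(c).
\end{proof}

\begin{theo}\label{sigma}
Let $K$ be a compact subset of a $\sigma$-compact pro-Lie group~$G$. Then $G$
has an almost connected locally compact normal subgroup $N$ such that the image
of $K$ in $G/N$ is finite.
\end{theo}

\begin{proof}
By~\ref{component} the group $D:=G/G_0$ is $\sigma$-compact and prodiscrete.
Apply~\ref{null} to the image $K'$ of $K$ in~$D$, and let $(b_j)_{j\in J}$ be
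the resulting null family. By~\ref{baire} there are a compact normal subgroup
$M$ of~$D$ and a finite set $E\subseteq J$ with $b_j\in M$ for all $j\notin E$.

For $S\subseteq J$ the elements $\prod_{j\in S}b_j$ and
$\prod_{j\in S\cap E}b_j$ are congruent modulo $MU$ for each open normal
subgroup $U$ of~$D$. Since $M$ is closed, they are congruent modulo~$M$. Thus
$K'$ meets at most $2^{|E|}$ cosets of~$M$.

Let $N$ be the preimage of $M$ in~$G$. Then $N_0=G_0$ is locally compact and
$N/N_0=M$ is compact. So $N$ is almost connected, and it is locally compact by
\ref{general}(a).
\end{proof}

\section{Compactly generated pro-Lie groups}

\begin{theo}\label{main}
A pro-Lie group $G$ is compactly generated if, and only if, it has an almost
connected locally compact normal subgroup $N$ such that $G/N$ is finitely
generated as an abstract group. For each such subgroup $N$ the following hold.
\begin{enumerate}
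\item The group $G/N$ is prodiscrete, and its compact subsets are finite.
\item If $N'$ is another such subgroup then $N\cap N'$ has finite index in both
  $N$ and~$N'$.
\item Let $G^+$ be the group $G$ with the group topology in which $N$ is open
  and retains its topology. Then $G^+$ is locally compact, and it has the same
  compact subspaces as~$G$.
\end{enumerate}
\end{theo}

\begin{proof}
If a compact set $K$ generates $G$ then $G$ is $\sigma$-compact. We choose $N$
as in~\ref{sigma}, and the finite image of $K$ generates~$G/N$. Conversely, an
almost connected locally compact group is compactly generated, see
\ref{general}(b). If $G/N$ is finitely generated, then adding finitely many
elements to a compact generating set for $N$ gives one for~$G$.

(a) The quotient $G/N$ is a pro-Lie group by \ref{prolie}(d). It is countable,
so its Lie quotients are discrete, and $G/N$ is prodiscrete. By~\ref{sigma},
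each compact subset of $G/N$ lies in finitely many cosets of an almost
connected locally compact subgroup. That subgroup is countable, hence discrete,
and hence finite.

(b) By~(a), both $N$ and $N'$ contain~$G_0$. The image of $N'$ in $G/N$ is a
continuous image of the compact group $N'/G_0$. It is therefore finite, again
by~(a). The same argument applies with $N$ and $N'$ interchanged.

(c) Since $N$ is normal, the topology of $G^+$ is a group topology, and it is
clearly locally compact. By~(a), a compact subset of $G$ meets only finitely
many cosets of~$N$. Each coset is closed in~$G$ and inherits the same topology
from $G$ and from~$G^+$. This proves the assertion.
\end{proof}

\begin{theo}\label{criterion}
A compactly generated pro-Lie group $G$ is locally compact in each of the
following cases.
\begin{enumerate}
\item The underlying space of\/ $G$ is a $k$-space.
\item The quotients of\/ $G$ by open normal subgroups belong to countably many
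  isomorphism classes.
\end{enumerate}
\end{theo}

\begin{proof}
Choose $N$ as in~\ref{main}. The identity map $G\to G^+$ is continuous on
compact sets. In case~(a) it is therefore continuous, and $G=G^+$.

In case~(b) put $\Gamma:=G/N$. The discrete quotients of $\Gamma$ are countable
groups, and they belong to countably many isomorphism classes. A finitely
generated group has only countably many homomorphisms to a given countable
group. So $\Gamma$ has only countably many open normal subgroups. Being
prodiscrete, it is a closed subgroup of a countable product of discrete groups,
and thus completely metrizable. As $\Gamma$ is countable, Baire's theorem shows
that it is discrete. Hence the locally compact subgroup $N$ is open in~$G$.
\end{proof}

\begin{coro}\label{classes}
Let $G$ be a compactly generated pro-Lie group. Assume that each discrete
quotient of\/~$G$ is finitely presented, or linear over some field, or
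virtually abelian-by-nilpotent. Then $G$ is locally compact. In particular,
this holds if\/ $G$ is nilpotent or metabelian.
\end{coro}

\begin{proof}
The discrete quotients are finitely generated. By \ref{criterion}(b) it
suffices to see that each of the three classes contains only countably many
finitely generated groups, up to isomorphism. For finitely presented groups
this is clear. A finitely generated linear group embeds in $\mathrm{GL}_n(F)$
for a finitely generated field~$F$. There are countably many such fields, and
each one is countable. A finitely generated group in the third class embeds in
the wreath product of a finitely generated abelian-by-nilpotent group with a
finite group. These wreath products are countable, and there are countably many
of them by~\ref{hallcount}.
\end{proof}

Together with \ref{general}(c), this answers \cite[Questions~7
and~8]{HMsurvey}.

\begin{coro}\label{answer}
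Every compactly generated abelian pro-Lie group is isomorphic to
$\RR^m\times C\times\ZZ^n$, where $C$ is compact and $m,n$ are non-negative
integers. In particular, a compactly generated abelian prodiscrete group
without non-trivial compact subgroups is discrete and free abelian of finite
rank. \qed
\end{coro}

\section{Abelian pro-Lie groups}

A locally compact group with a dense compactly generated subgroup is itself
compactly generated. For pro-Lie groups this fails, as $\ZZ^\NN$ shows. In the
abelian case we can determine the larger class as well.

\begin{theo}\label{dense}
An abelian pro-Lie group $G$ has a dense compactly generated subgroup if, and
only if, it is isomorphic to $\RR^I\times C\times\ZZ^J$ for sets $I$, $J$ and a
compact group~$C$.
\end{theo}

\begin{proof}
The compact set $[0,1]^I\times C\times\{0,1\}^J$ generates a dense subgroup of
the product. Conversely, let a compact set $K$ generate a dense subgroup
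of~$G$. By \ref{general}(b) and~(c), for each $N\in\cN(G)$ we have
$G/N\cong\RR^m\times C_N\times\ZZ^n$, where $C_N$ is the largest compact
subgroup of~$G/N$. Then $C:=\varprojlim C_N$ is the largest compact subgroup
of~$G$.

\emph{Assume first that $C$ is trivial.} Fix $N\in\cN(G)$. The images in $C_N$
of the groups $C_L$, for $L\in\cN(G)$ with $L\le N$, form a filter basis of
closed subgroups. By compactness, their intersection is the image of~$C$, which
is trivial. The compact Lie group $C_N$ satisfies the descending chain
condition for closed subgroups. So some $C_L$ has trivial image. The preimage
$L'$ of $C_L$ in~$G$ then lies in~$N$, and $G/L'$ has the form
$\RR^m\times\ZZ^n$. Thus the subgroups with quotients of this form are cofinal
in~$\cN(G)$. In particular, the real vector space $\Hom(G,\RR)$ separates the
points of~$G$ and induces its topology.

Restriction to $K$ embeds $M:=\Hom(G,\ZZ)$ in $\Cont(K,\ZZ)$.
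By~\ref{classical} the group $M$ is free abelian; let $(\mu_j)_{j\in J}$ be a
basis. Integer-valued functions that are linearly independent over~$\ZZ$ remain
so over~$\RR$. We may therefore add a family $(\xi_i)_{i\in I}$ to obtain a
basis of $\Hom(G,\RR)$. The resulting homomorphism
\[
  \Phi\colon G\to\RR^I\times\ZZ^J\colon
  g\mapsto\bigl((\xi_i(g))_{i\in I},(\mu_j(g))_{j\in J}\bigr)
\]
is a topological embedding. Its image is closed because $G$ is complete. We
show that the image is dense.

Take finite sets $I'\subseteq I$ and $J'\subseteq J$. Since $\RR$ has no small
subgroups, the corresponding $\xi_i$ and $\mu_j$ factor through a common
quotient $G/N=\RR^m\times\ZZ^n$. Put $M_N:=\Hom(G/N,\ZZ)\le M$. The $\mu_j$
with $j\in J'$ span a direct summand of~$M$, and thus of~$M_N$. So they are
part of a basis of $M_N$. It follows that they map $\ZZ^n$ onto $\ZZ^{J'}$, and
they vanish on~$\RR^m$. A linear combination of the $\xi_i$ with $i\in I'$ that
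vanishes on $\RR^m$ lies in the real span of~$M_N$, so its coefficients are
zero. Hence these $\xi_i$ map $\RR^m$ onto $\RR^{I'}$. Altogether $\Phi(G)$
projects onto $\RR^{I'}\times\ZZ^{J'}$. This proves density, and $\Phi$ is an
isomorphism.

\emph{In the general case}, $G/C$ is a pro-Lie group by \ref{prolie}(d), and it
has no non-trivial compact subgroups by \ref{general}(a). So
$G/C\cong\RR^I\times\ZZ^J$. Consider the restriction map
$\Hom(G,\TT)\to\Hom(C,\TT)$. The characters of~$G$ separate points, since this
is true in each $G/N$. By \ref{general}(d) the restriction map is surjective.
Its kernel $\Hom(G/C,\TT)\cong\RR^{(I)}\times\TT^{(J)}$ is divisible. Hence it
has a homomorphic section~$s$. Identify $C$ with the dual of the discrete group
$\Hom(C,\TT)$. The formula $r(g)(\chi):=s(\chi)(g)$ then defines a continuous
homomorphism $r\colon G\to C$ that is the identity on~$C$. Therefore
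$G\cong C\times G/C$.
\end{proof}

\begin{coro}
Every compact subset of an abelian pro-Lie group is contained in a closed
subgroup of the form $\RR^I\times C\times\ZZ^J$ with $C$ compact. \qed
\end{coro}

The group $\RR^I\times C\times\ZZ^J$ is $\sigma$-compact only if $I$ and $J$
are finite. So~\ref{dense} gives a second proof of~\ref{answer}.

\section{Examples that are not locally compact}

The first two examples show that in~\ref{answer} we can neither drop
completeness nor weaken compact generation to $\sigma$-compactness. The third
shows that the quotient $G/N$ in~\ref{main} need not be discrete.

\begin{exam}
The bounded sequences form a dense proper subgroup of $\ZZ^\NN$. It is
generated by the compact set $\{0,1\}^\NN$, and its open subgroups form a
neighborhood basis at~$0$. It is not complete, and so it is not locally
compact.
\end{exam}

\begin{exam}\label{ultra}
We use a familiar kind of linear topology. Let $A:=\ZZ[t,t^{-1}]$, and let
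$\mathcal U$ be a non-principal ultrafilter on~$\ZZ$. For $S\in\mathcal U$ let
$A_S$ be the additive subgroup spanned by $\{t^n\mid n\in S\}$. These subgroups
are non-trivial, and they form a filter basis with trivial intersection. So
they define a non-discrete Hausdorff topology on the additive group~$A$.

An element of $\varprojlim A/A_S$ is a function $\ZZ\to\ZZ$ whose support has
finite intersection with every subset of $\ZZ$ that does not belong
to~$\mathcal U$. An infinite support could be split into two infinite sets, and
one of them would lie outside~$\mathcal U$. Thus the support is finite. This
shows that $A$ is prodiscrete. Being countable and non-discrete, it is not
locally compact.
\end{exam}

\begin{exam}\label{hall}
We embed $A$ in a group of the type introduced by Hall~\cite{Hall}. Let
\[
  \Gamma:=\left\{\left.
  \begin{pmatrix}1&f&h\\0&t^n&g\\0&0&1\end{pmatrix}
  \,\right|\, f,g,h\in A,\ n\in\ZZ\right\}.
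\]
Write $e_{ij}(f)$ for the elementary matrices, and put
$d:=\operatorname{diag}(1,t,1)$. Conjugating $e_{12}(1)$ and $e_{23}(1)$ by
powers of~$d$ gives all $e_{12}(t^n)$ and $e_{23}(t^n)$. Their commutators give
all $e_{13}(t^n)$. So $\Gamma$ is generated by $d$, $e_{12}(1)$
and~$e_{23}(1)$. The subgroup $e_{13}(A)$ is central, and the quotient by it is
metabelian.

Take the central subgroups $e_{13}(A_S)$ from~\ref{ultra} as a neighborhood
basis at~$1$. Then $e_{13}(A)$ is an open subgroup that is complete and not
discrete. Hence $\Gamma$ is a finitely generated prodiscrete group that is not
locally compact. In particular, \ref{classes} does not extend from metabelian
groups to center-by-metabelian ones.
\end{exam}

\section{Open questions}\label{sec:open}

\begin{prob}
Which finitely generated groups admit a non-discrete prodiscrete topology?
\comments
By~\ref{main}, these groups are the only obstruction to local compactness of a
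compactly generated pro-Lie group. The proof of~\ref{criterion} shows that such
a group has uncountably many pairwise non-isomorphic quotients. We do not know
whether this condition is sufficient.
\end{prob}

\begin{prob}
Is there a counterpart of~\ref{dense} for non-abelian pro-Lie groups?
\comments
By~\ref{null}, a prodiscrete group with a dense compactly generated subgroup is
topologically generated by a null family. Our reduction to the prodiscrete case
in~\ref{component} uses $\sigma$-compactness, so it does not apply here.
\end{prob}

\section{Appendix: results that we use}\label{sec:app}

\begin{theo}[Hofmann and Morris]\label{prolie}
Let $G$ be a pro-Lie group.
\begin{enumerate}
\item The group $G$ is complete, $\cN(G)$ is a filter basis converging to~$1$,
  and the natural map $G\to\varprojlim_{N\in\cN(G)}G/N$ is an isomorphism.
\item Every closed subgroup of\/~$G$ is a pro-Lie group.
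\item The open normal subgroups of\/ $G/G_0$ form a neighborhood basis at~$1$.
\item If $N$ is a locally compact normal subgroup then $G/N$ is a pro-Lie
  group.
\item If\/ $G$ is connected then it is homeomorphic to $\RR^I\times C$ for a
  set $I$ and a compact group~$C$. \qed
\end{enumerate}
\end{theo}

See \cite[Ch.\,3]{HM} for (a)--(c), \cite[4.28]{HM} for~(d), and
\cite[Ch.\,12]{HM} for~(e). The next facts are classical. For (a)--(d) see
\cite[\S\S\,5, 9, 23, 24]{HR}.

\begin{theo}\label{general}\leavevmode
\begin{enumerate}
\item Let $N$ be a closed normal subgroup of a topological group~$G$. If $N$
  and $G/N$ are both compact, or both locally compact, then so is~$G$.
\item A locally compact group is compactly generated if it is almost connected,
  or if it has a dense compactly generated subgroup.
\item A compactly generated locally compact abelian group is isomorphic to
  $\RR^m\times C\times\ZZ^n$ with $C$ compact and $m,n$ finite.
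\item The characters of a locally compact abelian group separate its points. A
  compact abelian group $C$ is the dual of the discrete group $\Hom(C,\TT)$,
  and no proper subgroup of\/ $\Hom(C,\TT)$ separates the points of\/~$C$.
\item Every product of completely metrizable spaces is a Baire space. \qed
\end{enumerate}
\end{theo}

\begin{theo}[Hall~\cite{Hall}]\label{hallcount}
Finitely generated abelian-by-nilpotent groups satisfy the maximum condition
for normal subgroups. Consequently there are only countably many of them, up to
isomorphism. \qed
\end{theo}

\begin{thebibliography}{99}

\bibitem{Asg} D. Asgeirsson, \emph{Towards solid abelian groups: A formal proof
  of N\"obeling's theorem}, arXiv:2309.07252.

\bibitem{Ber} G.\,M. Bergman, \emph{Boolean rings of projection maps},
  J. London Math. Soc. (2) \textbf{4} (1972), 593--598.

\bibitem{Hall} P. Hall, \emph{Finiteness conditions for soluble groups},
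  Proc. London Math. Soc. (3) \textbf{4} (1954), 419--436.

\bibitem{HR} E. Hewitt and K.\,A. Ross, \emph{Abstract Harmonic Analysis~I},
  2nd ed., Springer, Berlin, 1979.

\bibitem{Hig} G. Higman, \emph{Unrestricted free products, and varieties of
  topological groups}, J. London Math. Soc. \textbf{27} (1952), 73--81.

\bibitem{HMab} K.\,H. Hofmann and S.\,A. Morris, \emph{The structure of abelian
  pro-Lie groups}, Math. Z. \textbf{248} (2004), 867--891.

\bibitem{HM} K.\,H. Hofmann and S.\,A. Morris, \emph{The Lie Theory of
  Connected Pro-Lie Groups}, EMS Tracts in Mathematics~2, European Mathematical
  Society, Z\"urich, 2007.

\bibitem{HMsurvey} K.\,H. Hofmann and S.\,A. Morris, \emph{Pro-Lie groups: A
  survey with open problems}, Axioms \textbf{4} (2015), 294--312. Questions are
  numbered as in arXiv:1506.06852.

\bibitem{Noe} G. N\"obeling, \emph{Verallgemeinerung eines Satzes von Herrn
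  E.~Specker}, Invent. Math. \textbf{6} (1968), 41--55.

\bibitem{RZ} L. Ribes and P. Zalesskii, \emph{Profinite Groups}, 2nd ed.,
  Springer, Berlin, 2010.

\bibitem{Sch} P. Scholze, \emph{Lectures on Condensed Mathematics} (joint work
  with D.~Clausen), lecture notes, Bonn, 2019.

\end{thebibliography}

\end{document}
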